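\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Accelerating fronts]{Asymptotic position of the accelerating front in the nonlocal cane toads equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal cane toads equation describes a population structured by position and by an unbounded motility, in which all individuals at the same place compete. Calvez, Henderson, Mirrahimi and Turanova located its front at $\alpha^*t^{3/2}$, with $\alpha^*\approx1.315$, in a weak sense. We prove the strong statement: the total density converges to $1$ for $0<x/t^{3/2}<\alpha^*$ and to $0$ for $x/t^{3/2}>\alpha^*$, locally uniformly in this variable. We also identify the motility selected at each point of the wake. The proof combines a persistence argument with a Liouville theorem for a continuum of competitors with different diffusivities.
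\end{abstract}

\maketitle

\section{Introduction}

This paper is about the invasion front in the nonlocal cane toads equation
\begin{align}
&f_t=\theta f_{xx}+f_{\theta\theta}+f(1-\rho)\quad\text{in }(0,\infty)\times\R\times(1,\infty),\label{eq}\\
&\rho(t,x)=\int_1^\infty f(t,x,\theta)\,d\theta,\qquad f_\theta(t,x,1)=0.\label{rho}
\end{align}
The unknown $f$ is the density of individuals with position $x$ and motility, or trait, $\theta$. The term $f_{\theta\theta}$ accounts for mutations, and growth is limited by the total density $\rho$. We take a measurable initial datum $f_0$ such that, for some $C_0>1$,
\begin{equation}\label{ic}
0\le f_0\le C_0\mathbf 1_{\{x\le C_0,\ \theta\le C_0\}},\qquad \inf_Qf_0>0\ \text{ for some open rectangle }Q.
\end{equation}
Both compactly supported and front-like data are allowed.

The model was proposed in \cite{BCMV} to explain why the invasion of Australia by cane toads has been speeding up. If the traits are bounded, there are travelling waves and a finite spreading speed \cite{BC,Tur}. For unbounded traits, the formal analysis in \cite{Betal} predicted a front at $\frac43t^{3/2}$, as for the linearized equation. Berestycki, Mouhot and Raoul \cite{BMR} and Bouin, Henderson and Ryzhik \cite{BHR} confirmed this value when the competition is local in the trait. For \eqref{eq}-\eqref{rho}, the order $t^{3/2}$ was obtained in \cite{BHR}, with a lower bound along a sequence of times.

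Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} then discovered that $\frac43$ is the wrong constant for \eqref{eq}-\eqref{rho}. The lineages that would reach the linear front spend their earlier history in the saturated zone, where they cannot grow. A variational problem gives a smaller constant $\alpha^*\approx1.315$. As these authors stress, their propagation result holds in a weak sense. Roughly, it says that a front separating $\rho\ge\frac12$ from $\rho\approx0$ cannot stay at $\alpha t^{3/2}$ unless $\alpha=\alpha^*$. It does not show that such a front forms, and it does not exclude oscillations of its position on the scale $t^{3/2}$. To our knowledge, these questions have remained open. We answer them here.

There are two obstacles. First, there is no comparison principle, and no uniform bound on $\rho$ is known. A thin moving channel of low density behind the front would let fast lineages through, so convergence in the mean is not enough. Second, the front acts on its own future through a delayed negative feedback, which could sustain oscillations.

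For the first obstacle we use the strategy that Ducrot, Giletti, Guo and Shimojo \cite{DGGS} developed for a predator-prey system, after \cite{DGM}. One proves weak persistence by contradiction and upgrades it to uniform persistence in moving frames. One then identifies the limiting entire solutions by means of a Lyapunov functional with a wide cut-off. Our limit system has a continuum of species and of equilibria; see \cite{SX} for an entropy approach to its analogue with finitely many species. We replace the Volterra functional of \cite{DGGS} by one built on the Fisher information. This works when the diffusivities differ by a factor less than $25$, which turns out to be the case in the region $x\ge t^{3/2}$.

For the second obstacle we show that an upper and a lower prefactor of the front have geometric mean $\alpha^*$ and arithmetic mean at most $\alpha^*$, so that they coincide. Finally, the Volterra functional carries the convergence from the region $x\ge t^{3/2}$ to the rest of the wake.

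The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} collects a priori bounds, variational inequalities and large deviation estimates. The Liouville theorem is proved in Section~\ref{sec:liouville} and the persistence result in Section~\ref{sec:persist}. We locate the front in Section~\ref{sec:front} and treat the wake in Section~\ref{sec:wake}.

\section{Main results}\label{sec:main}

\subsection{Some notation}

A \emph{path} is an absolutely continuous map $\gamma=(\xi,\zeta)$ from a compact interval to $\R\times[0,\infty)$. Its action is
\[
A(\gamma)=\int\Big(\frac{\dot\xi^2}{4\zeta}+\frac{\dot\zeta^2}4\Big)ds,\qquad\text{with }0/0=0.
\]
The functional $A$ is convex and lower semicontinuous for uniform convergence. Its sublevel sets are compact once an endpoint is fixed. It has two scaling properties:
\begin{equation}\label{scaling}
A(\lambda^{3/2}\xi,\lambda\zeta)=\lambda^2A(\xi,\zeta),\qquad A\big(\lambda^{3/2}\xi(\cdot/\lambda),\lambda\zeta(\cdot/\lambda)\big)=\lambda A(\xi,\zeta).
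\end{equation}

Let $\mathcal P$ be the set of paths on $[0,1]$ that start at $(0,0)$, and put
\[
\|\xi\|:=\inf\{A(\xi,\zeta)^{3/4}\ |\ (\xi,\zeta)\in\mathcal P\}.
\]
This quantity is positively homogeneous of degree one and has convex sublevel sets, so it is subadditive. We define $\alpha^*$ by
\begin{equation}\label{alpha}
\frac1{\alpha^*}:=\inf\{\|\xi\|\ |\ \xi(s)\ge s^{3/2}\text{ on }[0,1]\}.
\end{equation}
Thus the minimum of $A$ over the paths of $\mathcal P$ with $\xi\ge\alpha^*s^{3/2}$ equals $1$. Since $\int\dot\zeta^2$ is strictly convex, all minimizers have the same component $\zeta$. We set $\theta^*:=\zeta(1)$.

In \cite{CHMT}, the constant $\alpha^*$ is defined by penalizing the time spent behind the curve $\alpha s^{3/2}$, and optimal paths are shown to stay ahead of it. The agreement of the two definitions also follows from Lemma~\ref{L:band} below. We shall not use the numerical value of $\alpha^*$.

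The letters $c$ and $C$ denote positive constants that may change from line to line. For a large parameter $T$ we write
\[
f^T(s,y,z):=f(Ts,T^{3/2}y,Tz),\qquad\rho^T(s,y):=\rho(Ts,T^{3/2}y).
\]
Limits as $T\to\infty$ may be taken along a sequence.

\subsection{Our main results}

Let $f$ be the solution of \eqref{eq}-\eqref{ic}. The first theorem locates the front.

\begin{theorem}\label{T:front}
For every small $\eps>0$, the following statements hold:
\begin{itemize}
\item[(i)] there is $c>0$ such that $\rho(t,x)\le e^{-ct}$ for all large $t$ and all $x\ge(\alpha^*+\eps)t^{3/2}$;
\item[(ii)] $\displaystyle\lim_{t\to\infty}\ \sup_{\eps t^{3/2}\le x\le(\alpha^*-\eps)t^{3/2}}|\rho(t,x)-1|=0$.
\end{itemize}
In particular, for every $m\in(0,1)$,
\[
\lim_{t\to\infty}\frac{\max\{x\ |\ \rho(t,x)=m\}}{t^{3/2}}=\alpha^*.
\]
\end{theorem}

The second theorem describes the spatial sorting of traits. On the scale $t$, each point of the wake keeps the trait that the front carried when it passed.

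\begin{theorem}\label{T:sorting}
For every small $\eps>0$,
\[
\lim_{t\to\infty}\ \sup_{\eps t^{3/2}\le x\le(\alpha^*-\eps)t^{3/2}}\ \int_{|\theta-\theta^*(x/\alpha^*)^{2/3}|\ge\eps t}f(t,x,\theta)\,d\theta=0.
\]
\end{theorem}

\begin{remark}
If $f_0$ is compactly supported, the same results hold for $x<0$ by reflection. We make no claim about the region $x=o(t^{3/2})$, and we do not prove that $\rho$ is uniformly bounded there.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori estimates}

Let $B$ and $W$ be independent Brownian motions, and set
\begin{equation}\label{process}
\Theta_t=1+|\theta-1+\sqrt2B_t|,\qquad X_t=x+\sqrt2\,W\Big(\int_0^t\Theta_s\,ds\Big).
\end{equation}
For $t_0\le t$, the Feynman--Kac formula reads
\begin{equation}\label{FK}
f(t,x,\theta)=\E\Big[f(t_0,X_{t-t_0},\Theta_{t-t_0})\exp\int_0^{t-t_0}\big(1-\rho(t-s,X_s)\big)ds\Big].
\end{equation}
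In particular,
\begin{equation}\label{lin}
f\le C_0e^t\,\PP(X_t\le C_0,\ \Theta_t\le C_0)\le\bar f(t,\theta):=C_0e^t\,\PP(\Theta_t\le C_0).
\end{equation}
Since $\bar f\le C_0\exp(t-(\theta-C_0)_+^2/4t)$, we have for large $T$
\begin{equation}\label{tail}
\int_{4T}^\infty\theta^3\bar f(t,\theta)\,d\theta\le e^{-2T},\qquad0\le t\le T.
\end{equation}

The diffusion semigroup is contractive for the norm $\int\sup_x|f|\,d\theta$. Hence a nontrivial datum between $0$ and $\bar f(t_0,\cdot)$ at a time $t_0\ge0$ generates a unique global solution of \eqref{eq}-\eqref{rho}. This solution is positive and classical for $t>t_0$, and it stays below $\bar f$. We call such solutions \emph{admissible}.

\begin{lemma}\label{L:apriori}
There is $C>0$ such that every admissible solution starting at time $t_0$ satisfies
\[
f\le Ct,\qquad\rho\le Ct^2,\qquad\int_1^\infty|f_x|\,d\theta\le Ct^4\qquad\text{for }t\ge t_0+3.
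\]
The solution of \eqref{eq}-\eqref{ic} also satisfies $\ln f\ge-C(t^3+x^2+\theta^2)$ for $t\ge1$.
\end{lemma}

\begin{proof}
For the upper bounds we may assume that $t$ is large. By \eqref{tail}, the function $M(t)=\int\operatorname{sech}(x-x_0)\rho\,dx$ satisfies
\[
M'\le(4t+1)M+1-M^2/\pi.
\]
So $M\le Ct$ for $t\ge t_0+1$. Extend $f$ evenly across $\theta=1$, and work in cylinders of size $1\times\sqrt\theta\times1$ in $(t,x,\theta)$. The local maximum estimate for subsolutions gives $f\le Ct$ for $t\ge t_0+2$. Then $\rho\le Ct^2$ by \eqref{tail}. Interior estimates bound $|f_x|$ by $Ct^2$ times the supremum of $f$ on such a cylinder, and the third inequality follows.

Write $Q=Q_1\times Q_2$. By \eqref{FK} and the bound on $\rho$,
\[
f\ge ce^{-Ct^3}\PP(X_t\in Q_1,\Theta_t\in Q_2).
\]
Given $\Theta$, the variable $X_t$ is Gaussian with variance $\Sigma^2=2\int_0^t\Theta\ge2$. Hence the last probability is at least
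\[
ce^{-Cx^2}\E[\Sigma^{-1}\mathbf 1_{\{\Theta_t\in Q_2\}}]\ge ce^{-Cx^2}\,\PP(\Theta_t\in Q_2)^2/\E\Sigma.
\]
We conclude with $\PP(\Theta_t\in Q_2)\ge ct^{-1/2}e^{-C\theta^2}$ and $\E\Sigma\le Ct\theta$.
\end{proof}

\subsection{Some variational problems}

The first lemma describes the set that the linearized equation can reach; compare \cite{Betal,BHR}.

\begin{lemma}\label{L:lin}
If $\gamma\in\mathcal P$, $A(\gamma)\le1$ and $\gamma(1)=(y,z)$, then
\begin{equation}\label{reach}
z\le2,\qquad\tfrac94y^2\le2+3z-z^3.
\end{equation}
Moreover, $\alpha^*\le\frac43$ and $\frac34(\alpha^*)^2>1.28$.
\end{lemma}

\begin{proof}
Set $Z=\int_0^1\zeta$, so that $Z-z/2=\int(\frac12-s)\dot\zeta$. Bessel's inequality gives $\int\dot\zeta^2\ge z^2+12(Z-z/2)^2$. Hence $z\le2$ and, by the Cauchy--Schwarz inequality,
\[
y^2\le Z\big(4-z^2-12(Z-z/2)^2\big).
\]
The maximum over $Z\ge0$ is attained at $Z=(1+z)/3$, which gives \eqref{reach}. In particular $y\le\frac43$, so $\alpha^*\le\frac43$.

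Next take $\xi=s^{3/2}$ and $\zeta=ks(2-s)$ with $k^3=\frac{27}{32}\ln2$. Then $A=\frac{9\ln2}{16k}+\frac{k^2}3=k^2$. Therefore $\frac34(\alpha^*)^2\ge\frac8{9\ln2}>1.28$.
\end{proof}

The next inequality is the one that will exclude oscillations.

\begin{lemma}\label{L:mean}
If $\alpha>0$ and $\xi\ge\alpha s^{3/2}$ on $[0,1]$, then $\alpha+\xi(1)\le2\alpha^*\|\xi\|$.
\end{lemma}

\begin{proof}
If $\xi(1)=\alpha$, this is \eqref{alpha}. Otherwise fix $\beta\in(\alpha,\xi(1))$. For small $\eps>0$ set $h=\frac23\eps(\beta-\alpha)$. Given $\eta\ge s^{3/2}$, define
\[
\eta_h(s)=(1-h)^{3/2}\,\eta\big(\min\{s/(1-h),1\}\big).
\]
Then $\eta_h\ge\min\{s,1-h\}^{3/2}$, and $\|\eta_h\|\le(1-h)^{3/4}\|\eta\|$ by \eqref{scaling}.

The function $(1-\alpha\eps)\eta_h+\eps\xi$ is at least $s^{3/2}$ on $[0,1-h]$. On $[1-h,1]$ we have $\xi\ge\beta$, so it is at least $1-\alpha\eps-\frac32h+\eps\beta=1$. Using \eqref{alpha} and subadditivity, and minimizing over $\eta$, we get
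\[
1\le(1-\alpha\eps)(1-h)^{3/4}+\eps\alpha^*\|\xi\|.
\]
Letting $\eps\to0$ gives $\alpha^*\|\xi\|\ge\alpha+\frac12(\beta-\alpha)$. Finally let $\beta\to\xi(1)$.
\end{proof}

We shall at first control $\rho$ only in a band behind the front. The following lemma shows that this band is already an impassable obstacle. The corresponding fact for a fully saturated wake is due to \cite{CHMT}. Set
\[
\tau_\alpha(\xi):=\big|\{s\in(0,1)\ |\ s^{3/2}<\xi(s)<\alpha s^{3/2}\}\big|.
\]

\begin{lemma}\label{L:band}
Let $1.28\le\alpha\le\frac43$. Let $(\xi,\zeta)\in\mathcal P$ satisfy $\xi(1)\ge\alpha$ and $A(\xi,\zeta)+\tau_\alpha(\xi)\le1$. Then:
\begin{itemize}
\item[(i)] $\|\max\{\xi,\alpha s^{3/2}\}\|\le1$;
\item[(ii)] if $\alpha=\alpha^*$, then $\zeta(1)=\theta^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{reach}, $\zeta(1)\ge0.65$. Let $\hat\zeta(s)$ be the integral over $[0,s]$ of the decreasing rearrangement of $|\dot\zeta|$. Then $\hat\zeta\ge\zeta$ and $A(\xi,\hat\zeta)\le A(\xi,\zeta)$. The function $\hat\zeta$ is concave and nondecreasing, so $\hat\zeta(s)\ge0.65s$. With $Y(s)=\alpha s^{3/2}$, we claim that
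\begin{equation}\label{lift}
A(\max\{\xi,Y\},\hat\zeta)\le A(\xi,\hat\zeta)+\tau_\alpha(\xi).
\end{equation}

Let $(s_1,s_2)$ be a component of $\{\xi<Y\}$, and let $\tau$ be its contribution to $\tau_\alpha(\xi)$. It suffices to show that
\[
D:=\int_{s_1}^{s_2}\frac{\dot Y^2-\dot\xi^2}{4\hat\zeta}\,ds\le\tau.
\]
By \eqref{scaling} we may assume that $s_2=1$. Then $k:=\hat\zeta(1)\ge0.65$ and $u:=\hat\zeta/k\in[s,1]$. Since $\xi=Y$ at both endpoints,
\[
kD=\int_{s_1}^1\frac{(\dot Y-\frac32\alpha u)^2}{4u}\,ds-\int_{s_1}^1\frac{(\dot\xi-\frac32\alpha u)^2}{4u}\,ds=:D_1-D_2.
\]
The function $u\mapsto(\sqrt s-u)^2/u$ is convex and equals $(1-\sqrt s)^2$ at $u=s$ and at $u=1$. Moreover, $(1-\sqrt s)^2$ is decreasing and has mean $\frac16$ on $[0,1]$. Thus
\[
D_1\le\tfrac3{32}\alpha^2(1-s_1)\le\tfrac16(1-s_1).
\]
If $\xi>s^{3/2}$ on $(s_1,1)$, then $\tau=1-s_1$ and we are done.

Otherwise let $1-h$ be the last time at which $\xi=s^{3/2}$, so that $\tau\ge h$. If $h\ge0.26$, then $k\tau>\frac16\ge D_1$. If $h<0.26$, we use $u\le1$, the inequality $w^2/4\ge0.55w-0.55^2$, and $(1-h)^{3/2}\le1-\frac32h+\frac12h^2$. This gives
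\begin{align*}
D_2&\ge0.55\big(\alpha-(1-h)^{3/2}-\tfrac32\alpha h\big)-0.55^2h\\
&\ge0.55(\alpha-1)-h\big[0.55\big(\tfrac32(\alpha-1)+\tfrac h2\big)+0.55^2\big]\\
&\ge0.55(\alpha-1)-0.649h.
\end{align*}
The inequality $0.55(\alpha-1)\ge\frac3{32}\alpha^2$ holds at $\alpha=1.28$ and at $\alpha=\frac43$, hence in between. So $D_1-D_2\le kh\le k\tau$. This proves \eqref{lift} and (i).

Now let $\alpha=\alpha^*$. The left side of \eqref{lift} is then at least $1$. Hence $A(\xi,\zeta)+\tau_\alpha(\xi)=1$ for every path satisfying the assumptions. Moreover, $(\max\{\xi,Y\},\hat\zeta)$ is a minimizer, so $\hat\zeta(1)=\theta^*$. If $\zeta$ were not nondecreasing, replacing it by its running maximum would strictly decrease $A$, which is impossible. Therefore $\zeta(1)=\hat\zeta(1)$.
\end{proof}

\subsection{Large deviation estimates}

We combine \eqref{FK} with large deviations, in the manner of Freidlin \cite{Fr}. Start \eqref{process} at $(T^{3/2}y_T,Tz_T)$, where $(y_T,z_T)\to(y,z)$. The process $(T^{-3/2}X_{Ts},T^{-1}\Theta_{Ts})$ is the image of a Brownian motion of variance $2/T$ under continuous maps which converge as $T\to\infty$. Schilder's theorem and the contraction principle \cite[Sections 4.2 and 5.2]{DZ} show that it satisfies the large deviation principle in the uniform topology. The speed is $T$, and the good rate function is $A$, restricted to paths starting at $(y,z)$. Note that $A$ is invariant under time reversal.

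\begin{lemma}\label{L:LD}
Let $f$ solve \eqref{eq}-\eqref{ic}, and let $(y_T,z_T)\to(y,z)$ with $y>0$.
\begin{itemize}
\item[(i)] Let $O\subset(0,1)\times(0,\infty)$ be open, possibly empty, with $\rho^T\to1$ locally uniformly in $O$. If $f^T(1,y_T,z_T)\ge e^{-o(T)}$, then there is $(\xi,\zeta)\in\mathcal P$ ending at $(y,z)$ such that
\[
A(\xi,\zeta)+|\{s\ |\ (s,\xi(s))\in O\}|\le1.
\]
\item[(ii)] Let $\gamma=(\xi,\zeta)$ be a path on $[s_0,1]$ ending at $(y,z)$. Suppose that $\rho^T\le\eps$ on a fixed neighbourhood of the graph of $\xi$ in $[s_0,1]\times\R$. Let $m_T$ be the infimum of $f^T(s_0,\cdot)$ on a fixed neighbourhood of $\gamma(s_0)$. Then
\[
f^T(1,y_T,z_T)\ge m_T\exp\big(T[(1-\eps)(1-s_0)-A(\gamma)-o(1)]\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (ii), restrict the expectation in \eqref{FK} to a thin tube around the reversed path, and use the large deviation lower bound.

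For (i), let $O'\Subset O$ be open and let $\delta>0$. The time $\tau'(\xi)$ that the graph of $\xi$ spends in $O'$ is lower semicontinuous in $\xi$, and $\rho^T\ge1-\delta$ on $O'$ for large $T$. Apply Varadhan's upper bound \cite[Lemma 4.3.6]{DZ} to \eqref{FK} with $t_0=0$. It gives a path from $(-\infty,\delta]\times[0,\delta]$ to $(y,z)$ with $A+(1-\delta)\tau'\le1$. Let $\delta\to0$ and $O'\uparrow O$, using compactness and lower semicontinuity. Finally replace $\xi$ by its positive part.
\end{proof}

\begin{corollary}\label{C:lin}
For all large $t$ and $T$, the following hold:
\begin{itemize}
\item[(i)] if $\beta>\frac43$, then $\rho(t,x)\le e^{-c(\beta)t}$ for $x\ge\beta t^{3/2}$;
\item[(ii)] $f(t,x,\theta)\le e^{-ct}$ for $x\ge0.995\,t^{3/2}$ and $\theta\notin[0.07t,1.7t]$;
\item[(iii)] $f^T(1,\cdot)\ge e^{-CT}$ on $K:=[4,6]\times[\frac12,\frac32]$.
\end{itemize}
\end{corollary}

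\begin{proof}
When $O=\emptyset$, the proof of Lemma~\ref{L:LD}(i) applies to the middle term of \eqref{lin}, which is nonincreasing in $x$. Traits larger than $4t$ are controlled by $\bar f$. So (i) and (ii) follow from \eqref{reach}. Indeed, $2+3z-z^3$ never exceeds $4$ for $z\ge0$, and it is less than $2.21<\frac94(0.995)^2$ when $z\le0.07$ or $z\ge1.7$.

For (iii), set $m(T)=\min_Kf^T(1,\cdot)$. Join the point $(5\cdot2^{-3/2},\frac12)$ at time $\frac12$ to any point of $K$ at time $1$ by an affine path. These paths have bounded action and stay in $\{y>2s^{3/2}\}$. By (i), Lemma~\ref{L:LD}(ii) and the compactness of $K$, we have $m(T)\ge e^{-CT}m(T/2)$ for large $T$. Iterating this inequality proves (iii).
\end{proof}

\section{Uniformly positive entire solutions}\label{sec:liouville}

On time scales of order one, mutations become negligible and the population behaves as a family of competitors indexed by their diffusivity $z$. This leads to the system
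\begin{equation}\label{limit}
g_t=zg_{xx}+g(1-r),\qquad r(t,x)=\int_{[a,b]}g(t,x,z)\,\pi(dz),\qquad(t,x)\in\R^2,
\end{equation}
where $\pi$ is a finite measure. By an \emph{entire solution} we mean a measurable function $g$ such that $g(\cdot,\cdot,z)$ is a positive classical solution for $\pi$-almost every $z$.

The cut-off argument below is that of \cite[Section 4]{DGGS}. The use of the Fisher information together with the exact derivative $(gp^3)_x$ goes back to McKean \cite{McK}; see also \cite{JM}.

\begin{proposition}\label{P:liouville}
Assume that $0<a<b<25a$. If an entire solution of \eqref{limit} satisfies $0<\inf r\le\sup r<\infty$, then $r\equiv1$.
\end{proposition}

\begin{proof}
After rescaling $x$, we may assume that $[a,b]\subset(\frac18,\frac{25}8)$.

We first check regularity. By the Harnack inequality and interior estimates, the $C^{1+\nu}$ norm of $g(\cdot,\cdot,z)$ on a unit cylinder centred at $(t,x)$ is at most $Cg(t+2,x,z)$, uniformly in $z$. Integrating in $z$ bounds $r$ in $C^{1+\nu}$. By Schauder estimates and induction, the same holds for derivatives of any order. Since $g>0$, we also have
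\[
\frac{g_x^2}g(t,x,z)\le C\sup_{|x'-x|\le1}(g+|g_{xx}|)(t,x',z)\le Cg(t+2,x,z).
\]
So the Fisher information $I:=\int g_x^2/g\,d\pi$ is bounded.

Set
\[
V=1-r,\quad p=\frac{g_x}g,\quad q=p_x,\quad\sigma=z+\tfrac78\in(1,4),\quad\kappa=\frac{(\sigma-1)(7+2\sigma)}{18}.
\]
A direct computation gives
\[
(gp^2)_t-z(gp^2)_{xx}=-2zgq^2+Vgp^2+2g_xV_x.
\]
Since $g_{xx}=g(p^2+q)$ and $(gp^3)_x=g(p^4+3p^2q)$, this can be written as
\begin{equation}\label{identity}
(gp^2)_t-z(gp^2)_{xx}-\kappa(gp^3)_x=-g\,\mathcal Q+\big[2g_xV_x+\sigma Vg_{xx}+gV^2\big],
\end{equation}
where
\begin{align*}
\mathcal Q&=2zq^2+V\big((\sigma-1)p^2+\sigma q\big)+V^2+\kappa(p^4+3p^2q)\\
&=\Big(V+\frac{(\sigma-1)p^2+\sigma q}2\Big)^2+\frac{(\sigma-1)(7-\sigma)}4\Big(q+\frac{p^2}3\Big)^2+\frac{(\sigma-1)(4-\sigma)}9\,p^4.
\end{align*}
As $\sigma$ stays in a compact subset of $(1,4)$, we get $\mathcal Q\ge c(V^2+p^4)$. Moreover $r_t=\int zg_{xx}\,d\pi+rV$, so the $\pi$-integral of the bracket in \eqref{identity} equals
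\begin{equation}\label{bracket}
-2V_x^2-VV_t-\tfrac78VV_{xx}=-\tfrac12(V^2)_t-\tfrac7{16}(V^2)_{xx}-\tfrac98V_x^2.
\end{equation}

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and support in $[-2,2]$. For $R\ge1$ put $\varphi_R=\chi(\cdot/R)^4$ and
\[
\mathcal E_R(t)=\int_\R\varphi_R\big(I+\tfrac12V^2\big)dx.
\]
We have $|\varphi_R'|\le CR^{-1}\varphi_R^{3/4}$ and $|\varphi_R''|\le CR^{-2}\varphi_R^{1/2}$. By Young's inequality, for any $\eps>0$,
\[
|\varphi_R''|(p^2+V^2)+|\varphi_R'||p|^3\le\eps\varphi_R(p^4+V^2)+C_\eps R^{-4}\mathbf 1_{\{|x|\le2R\}}.
\]
Multiply \eqref{identity} by $\varphi_R$ and integrate by parts in $x$. Absorb the error terms with the last inequality, integrate in $z$, and use \eqref{bracket}. Since $\inf r>0$ and $\int gp^4\,d\pi\ge I^2/r$, we obtain, in the sense of distributions,
\[
\mathcal E_R'\le-c\int_\R\varphi_R(V^2+I^2)\,dx+CR^{-3}.
\]
Because $I^2\ge2R^{-2}I-R^{-4}$, it follows that $\mathcal E_R'\le-cR^{-2}\mathcal E_R+CR^{-3}$. The function $\mathcal E_R$ is bounded on $\R$, so $\mathcal E_R\le C/R$. Letting $R\to\infty$ gives $V\equiv0$.
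\end{proof}

\section{From weak to uniform persistence}\label{sec:persist}

In this section $s_0\ge0$ is fixed, and $f$ is an admissible solution starting at time $s_0T$. It may depend on $T$.

\begin{definition}
The traits are \emph{confined} at a point $(\bar s,\bar y)$, with $\bar s>0$ and $\bar s\ge s_0$, if there are a neighbourhood $U$ of this point and constants $c>0$ and $0<a<b<25a$ such that, for large $T$,
\[
f^T(s,y,z)\le e^{-cT}\qquad\text{whenever }(s,y)\in U,\ s\ge s_0,\ z\notin[a,b].
\]
\end{definition}

Since $1.7<25\times0.07$, Corollary~\ref{C:lin}(ii) shows that the traits of the solution of \eqref{eq}-\eqref{ic} are confined at every point with $\bar y\ge\bar s^{3/2}$.

Around points $(s_T,y_T)\to(\bar s,\bar y)$ we use the local variables
\[
F(t,x,z)=Tf^T\Big(s_T+\frac tT,\,y_T+\frac xT,\,z\Big),\qquad r_T=\int F\,dz=\rho^T\Big(s_T+\frac tT,\,y_T+\frac xT\Big).
\]
They satisfy
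\begin{equation}\label{local}
F_t=zF_{xx}+T^{-2}F_{zz}+F(1-r_T).
\end{equation}

\begin{lemma}\label{L:compact}
Assume that the traits are confined at $(\bar s,\bar y)$.
\begin{itemize}
\item[(i)] In a neighbourhood of $(\bar s,\bar y)$, for $s\ge s_0+3/T$ and large $T$,
\[
\rho^T\le C,\qquad|\rho^T(s,y)-\rho^T(s,y')|\le CT|y-y'|+e^{-cT}.
\]
\item[(ii)] If $\bar s>s_0$, a subsequence of $r_T$ converges locally uniformly in $\R^2$. The limit $r$ is bounded and is the total density of an entire solution of \eqref{limit}.
\end{itemize}
\end{lemma}

\begin{proof}
For some $\delta>0$, confinement and \eqref{tail} give
\[
\int_{z\notin[a,b]}(1+z)F\,dz\le e^{-cT}\qquad\text{for }|t|,|x|\le\delta T.
\]
For these times we also have $r_T\le e^{CT}$ for all $x$.

With $\chi$ as in Section~\ref{sec:liouville} and $|x_0|\le\delta T/2$, the local mass $m(t)=\int\chi(x-x_0)^4r_T\,dx$ satisfies
\[
m'\le C\int\chi^2r_T\,dx+1-\int\chi^4r_T^2\,dx\le C-cm^2.
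\]
So $m\le C$ after one unit of time.

Take $h\in C_c^\infty(0,\infty)$ with $0\le h\le1$ and $h=1$ on $[a,b]$. Let
\[
G(\tau,x,z)=h(z)(4\pi z\tau)^{-1/2}e^{-x^2/4z\tau}.
\]
Testing \eqref{local} against this kernel, with convolutions in $x$, gives
\begin{equation}\label{duhamel}
\begin{split}
\int hF(t)\,dz={}&\int G(1)*F(t-1)\,dz\\
&+\int_0^1\!\!\int\Big[G(\tau)*\big((1-r_T)F\big)(t-\tau)+T^{-2}G_{zz}(\tau)*F(t-\tau)\Big]dz\,d\tau.
\end{split}
\end{equation}
The kernels $G$ and $G_{zz}$ and their derivatives satisfy the usual Gaussian bounds, uniformly in $z$. For $|x|\le\delta T/3$, the contribution of the points with $|x'|\ge\delta T/2$ is therefore at most $e^{CT-cT^2}$.

Using $1-r_T\le1$ and $m\le C$ in \eqref{duhamel}, we find $r_T\le C+C\int_0^1\tau^{-1/2}d\tau$ after a second unit of time. After a third one, the sources in \eqref{duhamel} are bounded near $|x|\le\delta T/4$. There $\int hF\,dz$ is uniformly Lipschitz in $x$ and H\"older in $t$. It differs from $r_T$ by at most $e^{-cT}$, which proves (i).

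For (ii), extract a subsequence such that $r_T\to r$ locally uniformly and $F\,dt\,dx\,dz$ converges vaguely to a measure $\mu$. This measure is carried by $\R^2\times[a,b]$, has marginal $r\,dt\,dx$, and solves $\mu_t=z\mu_{xx}+(1-r)\mu$. Disintegrate it as $\mu_z\,\pi(dz)$, where $\pi$ is the $z$-marginal of $e^{-|t|-|x|}\mu$. For almost every $z$, the measure $\mu_z$ solves the same equation in $\R^2$, and $\int e^{-|t|-|x|}d\mu_z=1$. As $r$ is bounded and H\"older continuous, $\mu_z$ is a classical solution $g(\cdot,\cdot,z)$. It is positive by the strong maximum principle and uniqueness for the Cauchy problem. Finally, $r=\int g\,d\pi$.
\end{proof}

The next result plays the role of the persistence lemma of \cite[Section 3.2]{DGGS}.

\begin{proposition}\label{P:persist}
Let $\bar s<s'$, and assume that the traits are confined at every point of $[\bar s,s']\times\{\bar y\}$. Suppose that $\rho^T(s_T,y_T)\ge\eps>0$ for some points $(s_T,y_T)\to(\bar s,\bar y)$ with $s_T\ge s_0+3/T$. Then $\rho^T(s_T',y_T')\to1$ whenever $(s_T',y_T')\to(s',\bar y)$.
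\end{proposition}

\begin{proof}
Cover the segment by finitely many of the neighbourhoods in Lemma~\ref{L:compact}(i). Let $[a_0,b_0]$ contain the corresponding intervals of traits. In the local variables around $(s_T,y_T)$, the point $(s_T',y_T')$ becomes $(t_T,v_Tt_T)$ with $v_T\to0$.

Put $\psi=u^3$, where $u=(1-x^2/L^2)_+$ and $L^2=56b_0$. Then
\[
\psi''=L^{-2}(24u-30u^2),\qquad|v\psi'|\le12zL^{-2}u(1-u)+v^2u^3/z.
\]
Since $12-18u\ge-7u^2$, we get for $z\in[a_0,b_0]$ and large $T$
\[
z\psi''-|v_T\psi'|\ge-(7zL^{-2}+v_T^2/z)\psi\ge-\tfrac14\psi.
\]
Hence $M(t):=\int\psi(x-v_Tt)\,r_T(t,x)\,dx$ satisfies
\begin{equation}\label{M}
M'\ge-\tfrac14M+\int\psi(x-v_Tt)\,r_T(1-r_T)\,dx-e^{-cT},\qquad0\le t\le t_T.
\end{equation}

By Lemma~\ref{L:compact}(i), there is $\eps_1>0$, independent of the points $(s'_T,y'_T)$, with two properties for large $T$. First, $M(0)>\eps_1$. Second, if $M(t)\le\eps_1$, then $r_T(t,\cdot)\le\frac12$ on the support of $\psi(\cdot-v_Tt)$. By \eqref{M}, $M'>0$ whenever $M=\eps_1$. Therefore $M(t_T)\ge\eps_1$.

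Now let $r$ be a limit given by Lemma~\ref{L:compact}(ii) around $(s_T',y_T')$. We apply the previous conclusion to the points $(s_T'+t/T,y_T'+x_0/T)$ and obtain
\[
\int\psi(x-x_0)\,r(t,x)\,dx\ge\eps_1\qquad\text{for all }(t,x_0)\in\R^2.
\]
The Harnack inequality for each $g(\cdot,\cdot,z)$ gives $r(t+1,x_0)\ge c\eps_1$. By Proposition~\ref{P:liouville}, $r\equiv1$.
\end{proof}

\section{Position of the front: proof of Theorem \ref{T:front}(i)}\label{sec:front}

From now on, $f$ is the solution of \eqref{eq}-\eqref{ic}. We call $\beta\in[\alpha^*,\frac32]$ an \emph{upper prefactor} if
\[
\lim_{t\to\infty}\ \sup_{x\ge\beta t^{3/2}}\rho(t,x)=0.
\]
We first show that an upper prefactor forces weak spreading up to the prefactor $(\alpha^*)^2/\beta$.

\begin{lemma}\label{L:weak}
Let $\beta$ be an upper prefactor and let $0<\alpha<(\alpha^*)^2/\beta$. Set $s_1=(\alpha/\beta)^{2/3}<1$. There is $\eps>0$ such that, for every $\delta>0$ and all large $T$,
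\[
\sup\{\rho^T(s,y)\ |\ s_1\le s\le1,\ |y-\alpha|\le\delta\}\ge\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{scaling} and \eqref{alpha}, there is a path $\gamma=(\xi,\zeta)$ on $[0,s_1]$, starting at the origin, with $\xi\ge\beta s^{3/2}$ and
\[
A(\gamma)\le(\beta/\alpha^*)^{4/3}s_1=\big(\alpha\beta/(\alpha^*)^2\big)^{2/3}<1.
\]
Replace $\xi$ by $\min\{\xi,\alpha\}$, and extend $\gamma$ by a constant to $[0,1]$. Then $\xi=\alpha$ on $[s_1,1]$. Set $\eps=(1-A(\gamma))/2$, and suppose that the conclusion fails for some $\delta$ along a sequence $T\to\infty$.

For small $\ell>0$, consider the path
\[
\gamma_\ell(s)=\gamma\big(\min\{2(s-\ell),s\}\big)+(5\ell^{3/2},\ell),\qquad\ell\le s\le1.
\]
Its action is at most $A(\gamma)+A(\gamma|_{[0,2\ell]})$. Its first component exceeds $\beta s^{3/2}$ on $[\ell,s_1]$, because $5>2^{3/2}\beta$. On $[s_1,1]$ this component equals $\alpha+5\ell^{3/2}<\alpha+\delta$. So $\rho^T\le\eps$ near its graph.

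By Corollary~\ref{C:lin}(iii), $f^T(\ell,\cdot)\ge e^{-C\ell T}$ near $\gamma_\ell(\ell)$. For small $\ell$,
\[
(1-\eps)(1-\ell)-A(\gamma_\ell)-C\ell>0.
\]
Lemma~\ref{L:LD}(ii) shows that $f^T(1,\cdot)$ is exponentially large within distance $1/T$ of $\gamma_\ell(1)$. Integrating in the trait gives $\rho^T(1,\alpha+5\ell^{3/2})\to\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{P:band}
Let $\beta$ be an upper prefactor and let $1<\alpha<(\alpha^*)^2/\beta$. Then
\[
\lim_{t\to\infty}\ \sup_{t^{3/2}\le x\le\alpha t^{3/2}}|\rho(t,x)-1|=0.
\]
\end{proposition}

\begin{proof}
Let $y_T\to\bar y\in[1,\alpha]$. Choose $s''<1$ such that $\bar y<(s'')^{3/2}(\alpha^*)^2/\beta$. Apply Lemma~\ref{L:weak} with $s''T$ in place of $T$ and $\bar y/(s'')^{3/2}$ in place of $\alpha$, letting $\delta\to0$ slowly. Along a subsequence, we find points converging to some $(\bar s,\bar y)$, with $0<\bar s\le s''$, at which $\rho^T\ge\eps$.

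The segment $[\bar s,1]\times\{\bar y\}$ lies in $\{y\ge s^{3/2}\}$, where the traits are confined. Proposition~\ref{P:persist} gives $\rho^T(1,y_T)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:front}(i)]
Let $\bar\alpha$ be the infimum of the upper prefactors, and set $\underline\alpha=(\alpha^*)^2/\bar\alpha$. By Corollary~\ref{C:lin}(i) and Lemma~\ref{L:lin},
\[
1.28<\underline\alpha\le\alpha^*\le\bar\alpha\le\tfrac43.
\]
Fix $\alpha\in[1.28,\underline\alpha)$ and $\beta>2\alpha^*-\alpha$. We claim that, for some $c>0$ and all large $t$,
\begin{equation}\label{expdecay}
\rho(t,x)\le e^{-ct}\qquad\text{for }x\ge\beta t^{3/2}.
\end{equation}

Suppose not. By \eqref{tail} and Corollary~\ref{C:lin}(i), there is a sequence $(y_T,z_T)\to(y,z)$ with $y\ge\beta$ and $f^T(1,y_T,z_T)\ge e^{-o(T)}$. By Proposition~\ref{P:band}, Lemma~\ref{L:LD}(i) applies to the band
\[
O=\{(s,y')\ |\ 0<s<1,\ s^{3/2}<y'<\alpha s^{3/2}\}.
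\]
It gives $(\xi,\zeta)\in\mathcal P$ with $\xi(1)\ge\beta>\alpha$ and $A(\xi,\zeta)+\tau_\alpha(\xi)\le1$. Lemma~\ref{L:band}(i) yields $\|\max\{\xi,\alpha s^{3/2}\}\|\le1$. Then Lemma~\ref{L:mean} gives $\alpha+\beta\le2\alpha^*$, a contradiction. This proves \eqref{expdecay}.

Letting $\alpha\to\underline\alpha$, we obtain
\[
\underline\alpha+\bar\alpha\le2\alpha^*=2\sqrt{\underline\alpha\,\bar\alpha}.
\]
Hence $\underline\alpha=\bar\alpha=\alpha^*$, and \eqref{expdecay} holds for every $\beta>\alpha^*$.
\end{proof}

In view of Proposition~\ref{P:band}, we have also proved that
\begin{equation}\label{band}
\rho^T\to1\quad\text{locally uniformly in }\{(s,y)\ |\ s>0,\ s^{3/2}<y<\alpha^*s^{3/2}\}.
\end{equation}

\section{The wake: proofs of Theorem \ref{T:front}(ii) and Theorem \ref{T:sorting}}\label{sec:wake}

Farther behind the front, the linear estimates no longer confine the traits. We shall compare $f$ with an auxiliary solution whose traits are confined everywhere. We begin with the traits at the front.

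\begin{lemma}\label{L:trait}
For every $\eta>0$ there are $\eta',c>0$ such that $f^T(1,y,z)\le e^{-cT}$ for large $T$, whenever $|y-\alpha^*|\le\eta'$ and $|z-\theta^*|\ge\eta$.
\end{lemma}

\begin{proof}
Otherwise $f^T(1,y_T,z_T)\ge e^{-o(T)}$ along a sequence with $y_T\to\alpha^*$ and $|z_T-\theta^*|\ge\eta$. By \eqref{lin}, the sequence $z_T$ is bounded. Lemma~\ref{L:LD}(i) and \eqref{band} then produce a path that contradicts Lemma~\ref{L:band}(ii).
\end{proof}

\begin{proof}[Proofs of Theorem \ref{T:front}(ii) and Theorem \ref{T:sorting}]
Let $y_T\to\bar y\in(0,\alpha^*)$, and write $x_T=T^{3/2}y_T$. It suffices to show that $\rho(T,x_T)\to1$ and that the measure $f(T,x_T,\theta)\,d\theta$ concentrates at $\theta/T=\theta^*(\bar y/\alpha^*)^{2/3}$.

Fix a small $\eta>0$, and take $\eta'\le\eta$ from Lemma~\ref{L:trait}. Choose $s_0<1$ and a small $\delta>0$ such that
\[
J:=[\bar y-\delta,\bar y+\delta]\subset\big((\alpha^*-\eta')s_0^{3/2},\ \alpha^*s_0^{3/2}\big).
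\]
Set $a=s_0(\theta^*-2\eta)$ and $b=s_0(\theta^*+2\eta)$. Since $\theta^*>0$, we have $0<a<b<25a$. Both numbers tend to $\theta^*(\bar y/\alpha^*)^{2/3}$ as $\eta\to0$.

Let $\Pi$ be the nearest point projection of $\R$ onto $T^{3/2}J$. Let $\tilde f$ be the admissible solution with
\[
\tilde f(s_0T,x,\theta)=f(s_0T,\Pi x,\theta),
\]
and let $\tilde\rho$ be its total density. By \eqref{band}, $\tilde\rho(s_0T,\cdot)\to1$ uniformly on $\R$. Put
\[
\omega(t)=\sup_x\big(1-\tilde\rho(t,x)\big)_+\le1.
\]

\medskip
\noindent{\bf First step.} We show that
\begin{equation}\label{aux}
\tilde\rho^T\to1\quad\text{uniformly on }I\times\R,\text{ for every compact }I\subset(s_0,2).
\end{equation}
By Lemmas~\ref{L:apriori} and~\ref{L:trait}, the datum of $\tilde f$ is at most $CT$, and it is exponentially small for $|\theta/(s_0T)-\theta^*|\ge\eta$. The probability that $\Theta$ moves by $\eta s_0T$ within time $2T$ is exponentially small too. So \eqref{FK} gives $c_1>0$ such that
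\begin{equation}\label{auxtraits}
\tilde f^T(s,y,z)\le\exp\Big(-2c_1T+\int_{s_0T}^{sT}\omega\Big)\qquad\text{for }s\in[s_0,2],\ y\in\R,\ z\notin[a,b].
\end{equation}
Let $s^*$ be the largest $s\in[s_0,2]$ such that $\int_{s_0T}^{sT}\omega=o(T)$. By \eqref{auxtraits}, the traits of $\tilde f$, and of any spatial translates of $\tilde f$, are confined for $s_0\le s<\min\{s^*+c_1,2\}$.

Write \eqref{duhamel} from the initial time $s_0T$. With Gronwall's lemma, it shows that $\tilde\rho\le C$ up to time $s_0T+3$. On this time interval, \eqref{M} with $v_T=0$ gives $M'\ge-CM-e^{-cT}$. Hence every spatial interval of length $2L\sqrt T$ contains a point where $\tilde\rho(s_0T+3,\cdot)\ge c$.

We now apply Proposition~\ref{P:persist} to arbitrary translates of $\tilde f$. It gives \eqref{aux} for $I\subset(s_0,\min\{s^*+c_1,2\})$. By dominated convergence, $s^*\ge\min\{s^*+c_1,2\}$. Thus $s^*=2$, and \eqref{aux} follows.

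\medskip
\noindent{\bf Second step.} We compare $f$ and $\tilde f$ through the Volterra function
\[
H=f-\tilde f-\tilde f\ln(f/\tilde f)\ge\big(f^{1/2}-\tilde f^{1/2}\big)^2.
\]
It is used in \cite{DGGS} relative to an equilibrium, and in \cite{GS} relative to a travelling wave. Since $H$ is a convex function of $(f,\tilde f)$, we have
\[
H_t-\theta H_{xx}-H_{\theta\theta}\le(1-\tilde\rho)H-(f-\tilde f)(\rho-\tilde\rho),\qquad H_\theta|_{\theta=1}=0.
\]
The last term contributes $-(\rho-\tilde\rho)^2\le0$ after integration in $\theta$. By Lemma~\ref{L:apriori},
\begin{equation}\label{Hbound}
H\le f+C(T^3+x^2+\theta^2)\tilde f\qquad\text{for }s_0T\le t\le T,
\end{equation}
which justifies the integrations below.

Set $\lambda=\delta/16$ and
\[
\varphi(x)=\operatorname{sech}\big(\lambda(x-x_T)/\sqrt T\big),\qquad\mathcal H(t)=\iint\varphi H\,dx\,d\theta.
\]
Then $\theta|\varphi''|\le\lambda^2(\theta/T)\varphi$. The traits $\theta\ge4T$ are controlled by \eqref{tail} and \eqref{Hbound}. Therefore
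\[
\mathcal H'\le(\omega+4\lambda^2)\mathcal H+e^{-T}.
\]
At time $s_0T$, the function $H$ vanishes for $x\in T^{3/2}J$. So \eqref{Hbound} and Lemma~\ref{L:apriori} give $\mathcal H(s_0T)\le T^Ce^{-\lambda\delta T/2}$. As $4\lambda^2=\lambda\delta/4$ and $\int_{s_0T}^T\omega=o(T)$, we conclude that $\mathcal H(T)\le e^{-cT}$.

\medskip
\noindent{\bf Third step.} Let $d(x)=\int|f-\tilde f|(T,x,\theta)\,d\theta$. By the second step, the Cauchy--Schwarz inequality and Lemma~\ref{L:apriori},
\[
\int_{|x-x_T|\le1}d(x)\,dx\le e^{-cT}.
\]
The same lemma shows that $d$ is Lipschitz with constant $CT^4$. Hence $d(x_T)\to0$.

Combining this with \eqref{aux}, we get $\rho(T,x_T)\to1$. Combining it with \eqref{auxtraits} and \eqref{tail}, we get
\[
\int_{\theta\notin[aT,bT]}f(T,x_T,\theta)\,d\theta\to0.
\]
Since $\eta$ is arbitrary, both theorems are proved.
\end{proof}

\end{document}
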